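\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaDBC}{Lemma DBC (Divergence Borel--Cantelli)}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\QI}{\mathrm{QI}}

\begin{document}

\title{\bf A short proof of the converse to the\\ Divergence Borel--Cantelli Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich and Velani proved that, in a doubling metric measure space, a $\limsup$ set of shrinking balls has full measure exactly when the balls can be trimmed locally to a divergent sequence that is quasi-independent on average. We prove their theorem from first principles, without a covering lemma, disjoint families of balls or the Lebesgue density theorem. The subsequence is chosen in one pass by a rule that enforces the overlap inequality, and divergence follows from one integration. The same rule gives their theorems on open sets and on positive measure, and a variant of it gives the optimal constant.
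\end{abstract}

{\footnotesize
\noindent\emph{Key words and phrases}: Borel--Cantelli Lemma, quasi-independence on average, greedy selection.

\noindent\emph{Mathematics Subject Classification}: Primary 60F20; Secondary 11J83, 28A15.}

\section{Introduction}

The usual way to show that a $\limsup$ set is large, in metric number theory and elsewhere, is to discard some of the sets defining it and to estimate the pairwise overlaps of the rest. Beresnevich $\&$ Velani \cite{BV} showed that for balls this method loses nothing: if the $\limsup$ set is large, then a suitable subsequence exists. The aim of this note is to give a simpler proof of their theorem.

\subsection{Background and Motivation}

Let $\{L_s\}_{s\in\N}$ be a sequence of events in a probability space $(\Omega,\cA,\mu)$, and write
$$
S_Q:=\sum_{s=1}^Q\mu(L_s)\,.
$$
The set $\limsup L_s$ consists of the points that lie in $L_s$ for infinitely many $s$. By the convergence Borel--Cantelli Lemma, it is null if $S_Q$ is bounded. Given $C>0$, we say that the sequence \emph{satisfies $\QI(C)$} if $S_Q\to\infty$ and
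\begin{equation}\label{qia}
\sum_{s,t=1}^Q\mu(L_s\cap L_t)\ \le\ C\,S_Q^2\qquad\text{for infinitely many }Q\in\N\,.
\end{equation}
Condition \eqref{qia} is known as \emph{quasi-independence on average}. It matters because of the following result of Kochen $\&$ Stone \cite{KS}, the case $C=1$ of which goes back to Erd\H{o}s $\&$ R\'enyi \cite{ER}.

\begin{lemmaDBC}
If $\{L_s\}_{s\in\N}$ satisfies $\QI(C)$, then $\mu(\limsup L_s)\ge 1/C$.
\end{lemmaDBC}

The theorems of \cite{BV} are converses to this lemma. Ram\'irez \cite{Ram} has used them to pass from simultaneous approximation to systems of linear forms. Some geometry is indispensable in them, since Wilson \cite{Wil} has shown that for general sets the numbers $\mu(L_s\cap L_t)$ cannot distinguish a null $\limsup$ set from a full one.

In \cite{BV} the subsequence is built in stages. The $5r$ covering lemma extracts a disjoint family from each tail of the sequence. Each family is then cut down to a finite one, as in the $K_{G,B}$ lemma of \cite{MTP}. Finally, infinitely many finite families are spaced out inductively and concatenated, and overlaps are estimated family by family. The opposite implication rests on the Lebesgue density theorem. Daviaud's extension \cite{Dav} to non-doubling measures on $\mathbb{R}^d$ also goes through disjoint families and a density lemma, with a covering theorem of Besicovitch type.

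We proceed the other way round. We keep a ball whenever its overlaps are small enough for \eqref{qia}, and then show that the kept balls cannot have a convergent measure sum. This replaces all of the stages above. In the opposite implication, one use of Tonelli's theorem replaces the density theorem.

\subsection{Statement of results}

Let $(\Omega,d)$ be a metric space with a Borel probability measure $\mu$. Balls $B=B(x,r)$ are open and have positive radius (closed balls are treated in Remark~\ref{closed}), and $aB:=B(x,ar)$. The support $\supp\mu$ is taken to have full measure; this is tacit in \cite{BV} and automatic if $\Omega$ is separable. The support itself is always separable, because a disjoint family of balls of positive measure is countable. We call $\mu$ \emph{doubling} if, for some $\lambda\ge1$ and $r_0>0$,
\begin{equation}\label{doub}
\mu(B(x,2r))\le\lambda\,\mu(B(x,r))\qquad(x\in\supp\mu,\ \ 0<r<r_0)\,.
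\end{equation}
The balls $B_i$ below have radii $r_i$ and may be centred anywhere. Following \cite{BV}, we ask that for some constants $a,b>1$
\begin{equation}\label{weak}
\mu(aB_i)\le b\,\mu(B_i)\qquad\text{for all large }i\,.
\end{equation}

The main theorem of \cite{BV} is the following.

\begin{theorem}[Beresnevich $\&$ Velani]\label{main}
Suppose that $\mu$ is doubling and that the balls $\{B_i\}_{i\in\N}$ satisfy \eqref{weak} and $r_i\to0$. Then the following are equivalent.
\begin{itemize}
\item[\rm\textbf{(A)}] $\mu(\limsup B_i)=1$.
\item[\rm\textbf{(B)}] For some $C>0$, every ball $B$ centred in $\supp\mu$ admits a subsequence of $\{B_i\}_{i\in\N}$ that consists of subsets of $B$ and satisfies $\QI(C/\mu(B))$.
\end{itemize}
\end{theorem}

We also recover its two companions, numbered as in \cite{BV}.

\begin{theorem}[Beresnevich $\&$ Velani]\label{open}
Suppose that $\mu$ is doubling and that the sets $\{E_n\}_{n\in\N}$ are open. Then $\mu(\limsup E_n)=1$ if and only if, for some $C>0$, every ball $B$ centred in $\supp\mu$ admits a sequence of sets $L_n\subset E_n\cap B$ satisfying $\QI(C/\mu(B))$, each of which is a finite (possibly empty) disjoint union of balls centred in $\supp\mu$.
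\end{theorem}

\begin{theorem}[Beresnevich $\&$ Velani]\label{pos}
Suppose that $\mu$ is doubling and that the balls $\{B_i\}_{i\in\N}$ satisfy \eqref{weak}. Then $\mu(\limsup B_i)>0$ if and only if some subsequence of $\{B_i\}_{i\in\N}$ satisfies $\QI(C)$ for some $C>0$.
\end{theorem}

The subsequences come from the next statement, in which $\mu$ need not be doubling.

\begin{proposition}\label{select}
Let $\{B_i\}_{i\in\N}$ be balls with $r_i\to0$, and let $K$ be a constant with $\mu(3B_i)\le K\mu(B_i)$ for all $i$. If $m:=\mu(\limsup B_i)>0$, then there is a subsequence $\{L_s\}_{s\in\N}$ such that $S_Q\to\infty$ and
\begin{equation}\label{all}
\sum_{s,t=1}^Q\mu(L_s\cap L_t)\ \le\ \frac Km\,S_Q^2+3S_Q\qquad\text{for every }Q\in\N\,.
\end{equation}
\end{proposition}

\noindent Once $S_Q\ge3$ we have $3S_Q\le S_Q^2/m$, so this subsequence satisfies $\QI((K+1)/m)$.

\begin{rem}
The proof gives a little more than Theorem~\ref{main} asks for. The overlap inequality holds for all large $Q$, and $C=K+1$ with $K$ as in Lemma~\ref{triple} below. The constant in \cite{BV} is at least $4\lambda^2K^2$. On the other hand, we bypass the disjoint families of \cite[Propositions~1 and~2]{BV}, which have a separate use in the Mass Transference Principle \cite{MTP}.
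\end{rem}

\begin{rem}
Inspecting balls from the largest down, and tripling the kept ones, comes from the classical proof of Vitali's covering lemma, where no overlap is allowed. Selection rules that allow some overlap are familiar in the theory of differentiation of integrals; see C\'ordoba $\&$ Fefferman \cite{CF}. What is new here, as far as we know, is to let the allowance grow with the measure already kept, so that one pass produces the whole subsequence.
\end{rem}

\section{Proof of results}

Apart from basic integration theory, this section uses only the fact that a finite Borel measure on a metric space is inner regular with respect to closed sets \cite[Theorem~1.1]{Bil}.

\subsection{Preliminaries}

The three facts in this subsection are known, and we prove them to keep the argument self-contained. The first proof is the standard one.

\begin{proof}[Proof of Lemma DBC]
Put $f_Q:=\sum_{s\le Q}\one_{L_s}$ and $U_n:=\bigcup_{s>n}L_s$. The left side of \eqref{qia} equals $\int f_Q^2\,d\mu$. For any $Q>n$ as in \eqref{qia}, the Cauchy--Schwarz inequality gives
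$$
S_Q-S_n\ \le\ \int_{U_n}f_Q\,d\mu\ \le\ \sqrt{C\mu(U_n)}\;S_Q\,.
$$
Dividing by $S_Q$ and letting $Q\to\infty$, we get $\mu(U_n)\ge1/C$. Now let $n\to\infty$.
\end{proof}

The next statement is \cite[Lemma~2]{BV}, where it is deduced from the Lebesgue density theorem. We use instead the computation that bounds averaging operators on $L^1$; see \cite[p.~737]{NT} or \cite[\S4]{Ald}.

\begin{lemma}\label{dense}
Let $\mu$ be doubling, $E$ be a Borel set and $c>0$. If $\mu(E\cap B)\ge c\,\mu(B)$ for all balls $B$ centred in $\supp\mu$, then $\mu(E)=1$.
\end{lemma}

\begin{proof}
We may assume that $\Omega=\supp\mu$. Then $\Omega$ is separable, so $d$ is product measurable. Let $F$ be a closed set disjoint from $E$, and for $0<r<r_0$ put $F_r:=\{y:d(y,F)\le r\}$. If $x\in B(y,r)$, then $\mu(B(y,r))\le\mu(B(x,2r))\le\lambda\mu(B(x,r))$. So by Tonelli's theorem,
$$
c\,\mu(F)\le\int_F\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}\,d\mu(x)
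=\int_{E\cap F_r}\int_{F\cap B(y,r)}\frac{d\mu(x)}{\mu(B(x,r))}\,d\mu(y)
\le\lambda\,\mu(E\cap F_r)\,.
$$
As $r\to0$, the sets $E\cap F_r$ decrease to $E\cap F=\varnothing$. Hence $\mu(F)=0$, and inner regularity gives $\mu(\Omega\setminus E)=0$.
\end{proof}

The last statement is a special case of \cite[Lemma~4]{BV}, with the same proof.

\begin{lemma}\label{triple}
Under the hypotheses of Theorem~\ref{main}, let $k\in\N$ be least with $2^k(a-1)\ge4$ and put $K:=\lambda^kb$. Then $\mu(3B_i)\le K\mu(B_i)$ for all large $i$ such that $B_i$ meets $\supp\mu$.
\end{lemma}

\begin{proof}
If $x\in B_i\cap\supp\mu$ and $i$ is large, then
\[
\mu(3B_i)\le\mu(B(x,4r_i))\le\lambda^k\mu\big(B(x,(a-1)r_i)\big)\le\lambda^k\mu(aB_i)\le K\mu(B_i)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{select}}\label{core}

\noindent$\bullet$ Step 1: \emph{The rule.} \ Inspect the balls in order of decreasing radius, breaking ties by index. Since $r_i\to0$, each ball has only finitely many predecessors in this order. When the turn of $B_i$ comes, let $P_i$ be the set of indices of the balls kept so far, and put
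$$
N_i:=\#\{j\in P_i:\ B_j\cap B_i\ne\varnothing\}\,,\qquad
\sigma_i:=\sum_{j\in P_i,\ j<i}\mu(B_j)\,.
$$
Keep $B_i$ if
\begin{equation}\label{rule}
N_i\ \le\ \frac Km\,\sigma_i+1\,,
\end{equation}
and reject it otherwise. Let $I$ be the set of indices of all the kept balls, and let $L_1,L_2,\dots$ be these balls in their original order.

\bigskip

\noindent$\bullet$ Step 2: \emph{Divergence.} \ Suppose that $\sigma:=\sum_{j\in I}\mu(B_j)$ is finite. Any fixed $j\in I$ contributes to $\sigma_i$ for all large $i$, so $\sigma_i\to\sigma$. We claim that
$$
g(x):=\sum_{j\in I}\one_{3B_j}(x)\ \ge\ \frac Km\,\sigma+1\qquad\text{for every }x\in\limsup B_i\,.
$$
This is clear if $g(x)=\infty$. Otherwise $x$ lies in only finitely many kept balls, and hence in infinitely many rejected balls $B_i$. For such an $i$, each ball $B_j$ counted by $N_i$ meets $B_i$ and has $r_j\ge r_i$, so $x\in B_i\subset3B_j$. Thus $g(x)\ge N_i>\frac Km\sigma_i+1$, and the claim follows on letting $i\to\infty$. Integrating it gives
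$$
K\sigma+m\ \le\ \int g\,d\mu\ =\ \sum_{j\in I}\mu(3B_j)\ \le\ K\sigma\,,
$$
which contradicts $m>0$. So $I$ is infinite and $S_Q\to\infty$.

\bigskip

\noindent$\bullet$ Step 3: \emph{Overlaps.} \ Let $J$ consist of the $Q$ smallest elements of $I$. Whenever two kept balls meet, bound the measure of their intersection by the measure of the one inspected later. For $i\in J$, every index occurring in $\sigma_i$ also lies in $J$. Hence \eqref{rule} gives
$$
\sum_{i,j\in J}\mu(B_i\cap B_j)\le\sum_{i\in J}(1+2N_i)\,\mu(B_i)
\le3S_Q+\frac{2K}m\sum_{\substack{i,j\in J\\ j<i}}\mu(B_i)\mu(B_j)
\le3S_Q+\frac Km\,S_Q^2\,.
$$
This is \eqref{all}.\qed

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

Write $E_\infty:=\limsup B_i$, and let $B$ be any ball centred in $\supp\mu$.

\medskip

\noindent$\bullet$ (A) $\Longrightarrow$ (B). \ With $K$ as in Lemma~\ref{triple}, consider those $B_i$ that are contained in $B$ and satisfy $\mu(3B_i)\le K\mu(B_i)$. Since $B$ is open and $r_i\to0$, that lemma shows that each point of $E_\infty\cap B\cap\supp\mu$ lies in infinitely many of them. So Proposition~\ref{select} applies to them with $m=\mu(B)>0$, and (B) holds with $C=K+1$.

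\medskip

\noindent$\bullet$ (B) $\Longrightarrow$ (A). \ The $\limsup$ set of the subsequence in (B) is contained in $E_\infty\cap B$. Thus $\mu(E_\infty\cap B)\ge\mu(B)/C$ by Lemma~DBC, and $\mu(E_\infty)=1$ by Lemma~\ref{dense}.\qed

\begin{rem}\label{closed}
If balls are taken to be closed, only the value of $m$ changes. We then have $m\ge\mu(\frac12B)\ge\mu(B)/\lambda$, and so $C=\lambda(K+1)$ works for every $B$ such that \eqref{doub} applies to $\frac12B$. The proof in \cite{BV} uses this same estimate.

For closed balls $B$ beyond the range of \eqref{doub}, the statement itself can fail. Let $F\subset[0,1]$ be closed, nowhere dense and of positive length. Adjoin to $[0,1]$ points $p_1,p_2,\dots$ at mutual distance $2$, with $d(p_n,y)=1+d(y,F)$ for $y\in[0,1]$. Let $\mu$ be half of Lebesgue measure plus a mass $2^{-n-1}$ at each $p_n$, so that \eqref{doub} holds with $r_0=\frac12$. The closed unit ball about $p_n$ is $\{p_n\}\cup F$, and the only ball of radius less than $1$ inside it is $\{p_n\}$. So (B) and Lemma~DBC would force $2^{-n-1}\ge\mu(F)/C$ for all $n$, whichever sequence satisfying (A) we took.
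\end{rem}

\subsection{Proof of Theorem~\ref{pos}}

Sufficiency is Lemma~DBC. For necessity, separability provides a ball $B$ centred in $\supp\mu$, of radius $\rho<r_0$, with $\mu(B\cap\limsup B_i)>0$. Retain only those $B_i$ that meet $B\cap\supp\mu$ and satisfy the inequality in \eqref{weak}. Their $\limsup$ set still has positive measure. If their radii tend to zero, then Lemma~\ref{triple} and Proposition~\ref{select} finish the proof.

Otherwise infinitely many of them have $r_i\ge\ve$, for some $\ve>0$. Choose $\ell\in\N$ with $2^\ell(a-1)\ve\ge2\rho$. For such a ball $B_i$ and any $x\in B_i\cap B\cap\supp\mu$,
$$
\mu(B)\le\mu(B(x,2\rho))\le\lambda^\ell\mu\big(B(x,2^{1-\ell}\rho)\big)\le\lambda^\ell\mu(aB_i)\le\lambda^\ell b\,\mu(B_i)\,.
$$
These balls therefore form a subsequence with $S_Q\ge\delta Q$ for some $\delta>0$. The left side of \eqref{qia} is at most $Q^2$, so $\QI(\delta^{-2})$ holds.\qed

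\subsection{Proof of Theorem~\ref{open}}

Sufficiency follows from Lemma~DBC and Lemma~\ref{dense}, as in \S\ref{proofmain}. For necessity, fix $B$. The set $E_n\cap B$ is open and $\supp\mu$ is separable. So there is a finite family $\cF_n$ of balls inside $E_n\cap B$, centred in $\supp\mu$ and of radius less than $r_0/(2n)$, that covers $E_n\cap B$ up to a set of measure at most $2^{-n}$. List the members of $\cF_1,\cF_2,\dots$ in turn as $B_1,B_2,\dots$, so that each index belongs to one family. By the convergence Borel--Cantelli Lemma, almost every point lies in only finitely many of the uncovered sets. Hence the hypotheses of Proposition~\ref{select} hold with $m=\mu(B)$ and $K=\lambda^2$.

Run the selection of \S\ref{core} with one more clause: reject $B_i$ also if it meets a ball already kept from its own family $\cF_n$. In that case $B_i\subset3B_j$ for a kept ball $B_j$ of $\cF_n$. A point $x$ with $g(x)<\infty$ can lie in such a $B_i$ for only finitely many $n$, and so for only finitely many $i$. Therefore Step~2 still applies. So does Step~3, because kept balls satisfy \eqref{rule}.

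Now let $L_n$ be the union of the kept balls of $\cF_n$. This union is disjoint, so the two sums in \eqref{qia} for $L_1,\dots,L_Q$ equal the corresponding sums for an initial segment of the kept balls. Hence $\{L_n\}_{n\in\N}$ satisfies $\QI((\lambda^2+1)/\mu(B))$.\qed

\section{An application: the optimal constant}

Nothing above depends on this section. Here we allow ourselves the Lebesgue differentiation theorem \cite[\S3.4]{HKST}: if $\mu$ satisfies \eqref{doub} and $f$ is integrable, then for almost every $x$ the mean of $|f-f(x)|$ over $B(x,r)$ tends to $0$ with $r$. The link between differentiation and selections with small overlap is classical; see Hayes \cite{Hay}. Combined with our rule, it removes $K$ from \eqref{all}.

\begin{theorem}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, suppose that $m:=\mu(\limsup B_i)>0$. Then there is a subsequence $\{L_s\}_{s\in\N}$ such that $S_Q\to\infty$ and
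$$
\sum_{s,t=1}^Q\mu(L_s\cap L_t)\ \le\ \frac{S_Q^2}m+3S_Q\qquad\text{for every }Q\in\N\,.
$$
\end{theorem}

\begin{proof}
Discard the balls of measure zero, which does not change $m$, and inspect the rest in their original order. With $P_i$ and $\sigma_i$ as in \S\ref{core}, now put
$$
N_i:=\frac1{\mu(B_i)}\sum_{j\in P_i}\mu(B_i\cap B_j)\,,
$$
and keep $B_i$ exactly when $N_i\le\sigma_i/m+1$. The computation in Step~3 gives the stated inequality.

Suppose that $f:=\sum_{j\in I}\one_{B_j}$ has a finite integral $\sigma$. Then $\sigma_i\to\sigma$, and almost every $x\in\limsup B_i$ lies in infinitely many rejected balls $B_i$. The mean of $f$ over such a ball is at least $N_i>\sigma_i/m+1$. Since $B_i\subset B(x,2r_i)\subset3B_i$, Lemma~\ref{triple} and the differentiation theorem show that these means tend to $f(x)$ for almost every such $x$. Thus $f\ge\sigma/m+1$ on a set of measure $m$. This gives $\sigma\ge\sigma+m$, a contradiction.
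\end{proof}

So for these sequences of balls the lower bound in Lemma~DBC is exact after trimming: a single subsequence satisfies $\QI(C)$ for every $C>1/m$. Using Theorem~\ref{sharp} in place of Proposition~\ref{select} in \S\ref{proofmain} shows that every $C>1$ is admissible in Theorem~\ref{main}. By Lemma~DBC, no $C<1$ is.

\end{document}
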